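# Quantum de Rham complexes on big cells: a classification for all parabolic subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinel'shchikov, Stolin and Vaksman studied the quantum big cell of $G/P$ when the nilradical of $P$ is abelian. They proved that its $U_q(\mathfrak g)$-covariant de Rham complex has classical size and is dual to the BGG resolution. We remove the commutativity hypothesis. For $q$ not a root of unity, we determine all parabolics that admit a covariant de Rham complex with classical weight multiplicities, and we find all such complexes. Each satisfies the Poincaré lemma and has the dual BGG resolution as a direct summand. We also solve the existence problem when covariance is required only under the opposite parabolic.

## 1. Introduction

### 1.1. Setting

Let $\mathfrak g$ be a complex simple Lie algebra with Dynkin diagram $I$ (Bourbaki numbering) and highest root $\theta$. Let $q\in\mathbb C^\times$ not be a root of unity, and let $U=U_q(\mathfrak g)$, with generators $E_i,F_i,K_i^{\pm1}$.

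Fix a nonempty subset $\Sigma\subset I$. Let $\Phi_\Sigma$ be the set of positive roots whose support meets $\Sigma$, and put $\mathfrak u=\bigoplus_{\beta\in\Phi_\Sigma}\mathfrak g_{-\beta}$. Let $L\subset U$ be generated by all $K_i^{\pm1}$ and by the $E_j,F_j$ with $j\notin\Sigma$. Let $P^+$ be generated by $L$ and all $E_i$, and $P^-$ by $L$ and all $F_i$.

The generalized Verma module $N=U\otimes_{P^+}\mathbb C$, with generator $v$, is a coalgebra with coproduct $\delta(uv)=\Delta(u)(v\otimes v)$. Its graded dual $A$ is the *quantum big cell*. It is a right $U$-module algebra. In [SSV] this action is turned into a left action by the antipode, which does not affect any statement below.

A *calculus* is a differential graded algebra $\Omega$ with $\Omega^0=A$ that is generated by $A$ and $dA$. Isomorphisms of calculi are the identity on $A$. For $H=U$ or $H=P^-$, a calculus is *$H$-covariant* if the $H$-action on $A$ extends to a module algebra action commuting with $d$.

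A vector of weight $-\beta$ is said to have *degree* $\beta$, and duals are graded so that dualizing preserves degree. We call a covariant calculus *classical* if it has the same weight multiplicities as the polynomial differential forms on $\mathfrak u$:
$$\sum_k \operatorname{ch}(\Omega^k)\,\tau^k=\prod_{\beta\in\Phi_\Sigma}\frac{1+\tau e^\beta}{1-e^\beta}.$$

A node is *cominuscule* if its coefficient in the highest root is $1$. The algebra $\mathfrak u$ is abelian exactly when $\Sigma$ is a single cominuscule node.

### 1.2. Known results

For abelian $\mathfrak u$ and transcendental $q$, Sinel'shchikov, Stolin and Vaksman [SSV] proved that $A$ has a classical $U$-covariant calculus. They showed that it satisfies the Poincaré lemma and is dual to the parabolic BGG resolution. Heckenberger and Kolb [HK1, HK3] developed the parallel theory on irreducible quantum flag manifolds, and proved exactness of the BGG complex whenever $q$ is not a root of unity [HK2]. Tanisaki [T] recently gave a new construction of their calculus and extended it to vector bundles, again for abelian $\mathfrak u$.

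The results for nonabelian $\mathfrak u$ concern compact quantum flag manifolds.

- Ó Buachalla and Somberg [OS] constructed Dolbeault complexes of classical dimension for full flags of type $A$. An example in type $B_2$, due to Carotenuto, Ó Buachalla and Pagani, is reported in [CHP].
- Matassa [M] constructed first order calculi from Levi-equivariant quantizations of nilradicals.
- Carotenuto, Hohlweg and Papi [CHP] determined the reduced words of $w_0$ whose Lusztig root vectors span a quantum tangent space. These words come from chains of cominuscule quotients, so there are none in types $E_8,F_4,G_2$. This is a first order result about one family of candidate tangent spaces.

The tangent spaces in these three works are Levi-stable one-sided coideals. On the big cell, that condition corresponds to $P^-$-covariance, which is weaker than the $U$-covariance of [SSV].

### 1.3. New results

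**Theorem A.** *The algebra $A$ has a classical $U$-covariant calculus if and only if one of the following holds:*

- *(i) all nodes of $\Sigma$ are cominuscule and lie on one path in the Dynkin diagram;*
- *(ii) $\mathfrak g$ has type $C_n$, $n\ge2$, and $\Sigma=\{1\}$.*

*In these cases there is exactly one such calculus if $|\Sigma|=1$, and there are exactly two otherwise. Each such calculus $\Omega$ has the following properties.*

1. *It is the universal prolongation of $\Omega^1$, and $\Omega^k$ is free of rank $\binom{\dim\mathfrak u}{k}$ as a left and as a right $A$-module.*
2. *The sequence $0\to\mathbb C\to\Omega^0\to\Omega^1\to\cdots$ is exact.*
3. *As a complex of $U$-modules, the graded dual of $\Omega$ is the direct sum of the parabolic BGG resolution of the trivial module and an acyclic complex. The latter is zero if and only if $\mathfrak u$ is abelian.*

The theorem of [SSV] is case (i) with $|\Sigma|=1$ and $q$ transcendental. The further cases are:

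- all other flag varieties of type $A$;
- type $D_n$ with any two of the nodes $1,n-1,n$;
- type $E_6$ with $\Sigma=\{1,6\}$;
- type $C_n$ with $\Sigma=\{1\}$.

Theorem A also shows that this list cannot be extended.

Call a node of a connected diagram *special* if it is cominuscule, or if it is node $1$ of $C_n$ with $n\ge2$. We regard $B_2$ as $C_2$.

**Theorem B.** *The algebra $A$ has a classical $P^-$-covariant calculus if and only if every connected subdiagram of $I$ that meets $\Sigma$ has one of its special nodes in $\Sigma$. In that case there is one with properties 1 and 2 above. In particular, for $\Sigma=I$ such a calculus exists exactly when $\mathfrak g$ is not of type $E_8$, $F_4$ or $G_2$.*

The nonexistence statements apply to all covariant calculi, with no assumption about root vectors. For full flags of types $A$ and $B_2$, the existence statement of Theorem B is the big cell counterpart of the results cited above.

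Several ideas are borrowed. Tangent spaces go back to Woronowicz [W]; see [Be] for a version for module coalgebras. Towers of Levi subalgebras appear in [M, CHP]. The use of words and maximal skew derivatives is familiar from dual canonical bases [Le]. Section 7 adapts the classical extraction of the BGG resolution by central characters; see [RC].

## 2. Preliminaries

Normalize the invariant form so that the shortest roots have $(\alpha,\alpha)=2$, and put $q_i=q^{(\alpha_i,\alpha_i)/2}$. In simply laced types all roots count as long. We use the coproduct
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .$$
Let $U^-$ be generated by the $F_i$, and write $|x|$ for the degree of $x$. The skew derivations of $U^-$ are defined by $\partial_iF_j=\partial_i'F_j=\delta_{ij}$ and
$$\partial_i(xy)=\partial_i(x)y+q^{(\alpha_i,|x|)}x\,\partial_i(y),\qquad
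\partial_i'(xy)=q^{(\alpha_i,|y|)}\partial'_i(x)y+x\,\partial'_i(y).$$
The component of $\Delta x$ whose first factor has degree $\alpha_i$ is $F_iK_{|x|-\alpha_i}^{-1}\otimes\partial_ix$. The component whose second factor has degree $\alpha_i$ is $\partial_i'(x)K_i^{-1}\otimes F_i$. Moreover,
$$[E_i,x]=\frac{K_i\,\partial_ix-\partial_i'(x)K_i^{-1}}{q_i-q_i^{-1}},\qquad
\operatorname{ad}(F_i)x=F_ix-q^{(\alpha_i,|x|)}xF_i. \tag{1}$$

We use the following standard facts.

**(F1)** $U^-$ is a domain. An element killed by all $\partial_i$, or by all $\partial_i'$, is a scalar. The $\partial_i$ satisfy the quantum Serre relations and commute with the $\partial_j'$. See [J, Chapters 6 and 8] and [DP].

**(F2)** The quantum nilradical $B=\bigcap_{j\notin\Sigma}\ker\partial_j'$ is the algebra of right coinvariants of the projection $\pi:P^-\to L$. It is $\operatorname{ad}L$-stable and is generated by the spaces $\operatorname{ad}(L)F_s$, $s\in\Sigma$. One has $\Delta B\subset P^-\otimes B$, and multiplication $B\otimes L\to P^-$ is bijective.

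The algebra $B$ has a PBW basis of ordered monomials in root vectors $f_1,\dots,f_n$, whose degrees are the elements of $\Phi_\Sigma$. These satisfy the Levendorskii–Soibelman relations: for $i>j$, the product $f_if_j$ is a multiple of $f_jf_i$ plus a polynomial in the $f_k$ with $j<k<i$. See [Ra], [Lu, 38.1.6, 40.2.1] and [DP]; a summary with other conventions is in [T, §2].

The *multidegree* of $\sum n_i\alpha_i$ is $(n_i)_{i\in\Sigma}$, and its *level* is $\sum_{i\in\Sigma}n_i$.

**(F3)** Finite dimensional weight $L$-modules are semisimple, and the simple ones have the classical characters [J]. Each nonzero multidegree component of $\mathfrak u$ is a simple module over the Levi subalgebra [ABS].

We identify $B$ with $N$ by $b\mapsto bv$. Then $L$ acts by $\operatorname{ad}$. Write $B^+$ and $A^+$ for the augmentation ideals. For $s\in\Sigma$, write $B_{[s]}$ and $A_{[s]}$ for the components with the multidegree of $\alpha_s$.

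**Lemma 2.1.** *For $b\in B$ and $s\in\Sigma$, one has $\partial'_sb=0$ if and only if $A\,A_{[s]}$ annihilates $b$. Consequently the $A_{[s]}$ generate $A$.*

*Proof.* Let $Z$ be the component of $\Delta b$ in $P^-\otimes B_{[s]}$. It contains the term $\partial_s'(b)K_s^{-1}\otimes F_s$. Coassociativity gives
$$(1\otimes\partial'_s)\Delta b=\Delta(\partial_s'b)(K_s^{-1}\otimes1),$$
and $\partial_s'$ is injective on $B_{[s]}$ by (F1). Thus $Z=0$ if and only if $\partial'_sb=0$.

Write $\delta b=b^{(1)}\otimes b^{(2)}$. This is obtained from $\Delta b$ by applying the first factor to $v$. Conversely, Radford's formula gives $\Delta b=b^{(1)}\pi(b^{(2)}{}_{(1)})\otimes b^{(2)}{}_{(2)}$. Both operations preserve the multidegree of the second factor. So $Z=0$ exactly when $\delta b$ has no component in $B\otimes B_{[s]}$.

Finally, (F1) now gives $\sum_sA\,A_{[s]}=A^+$. ∎

For a subspace $T\subset B^+$, put $\hat T=\mathbb C\oplus T$.

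**Lemma 2.2.** *For an $L$-submodule $T\subset B^+$ the following are equivalent:*

- *(a) $\hat T$ is stable under all $\partial_i$;*
- *(b) $\Delta\hat T\subset P^-\otimes\hat T$;*
- *(c) $\delta\hat T\subset N\otimes\hat T$.*

*If they hold, then $T$ is $P^+$-stable if and only if $\hat T$ is a subcoalgebra of $N$.*

We call $T$ a *tangent space* if it satisfies (a)–(c).

*Proof.* Write $\Delta x=\sum x'K_{|x''|}^{-1}\otimes x''$. By (F1), the products $\partial_{i_h}\cdots\partial_{i_1}$ span the dual of each homogeneous component of $U^-$. Applying such a functional to the $x'$ gives $\partial_{i_h}\cdots\partial_{i_1}x$, by coassociativity. Hence (a) implies (b). Clearly (b) implies (c).

For $i\in\Sigma$, let $z_i\in A$ be the element of degree $\alpha_i$ with $z_i(F_iv)=1$. For $i\notin\Sigma$ put $z_i=0$. On $N$ we have $\partial_i=(z_i\otimes1)\delta$ for $i\in\Sigma$. For all $i$, formula (1) gives
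$$(q_i-q_i^{-1})E_i=K_i\partial_i-(1\otimes z_i)\delta .$$
Thus (c) implies (a). The same formula shows that a tangent space is $P^+$-stable exactly when $\hat T$ is stable under all $(1\otimes z_i)\delta$.

The $a\in A$ with $(1\otimes a)\delta\hat T\subset\hat T$ form an $L$-stable subalgebra. If it contains all $z_i$, then it contains the simple modules $A_{[i]}$, so it equals $A$. ∎

## 3. Calculi and tangent spaces

**Lemma 3.1.** *Let $M$ be a weight $P^-$-module. Let $C\subset M\otimes N$ be a $P^-$-submodule and a subcomodule for $1\otimes\delta$. Put $M_0=\{m: m\otimes v\in C\}$. Then*
$$B\otimes M_0\to C,\qquad b\otimes m\mapsto b(m\otimes v),$$
*is bijective. The same holds for $N\otimes M$ and $\delta\otimes 1$.*

*Proof.* We have $b(m\otimes v)=K_{|b|}^{-1}m\otimes b$ modulo terms whose second factor has smaller height. This gives injectivity.

Let $c\in C$ have top part $\sum m_i\otimes b_i$, where the $b_i$ are linearly independent and homogeneous of maximal height. Apply $1\otimes\delta$ and contract the last factor with functionals of that height dual to the $b_i$. This gives $m_i\in M_0$. Subtract $\sum b_i(K_{|b_i|}m_i\otimes v)$ and use induction.

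For $N\otimes M$, use instead $b(v\otimes m)=b\otimes m+\cdots$. ∎

For a $P^-$-covariant calculus, apply the lemma to the transpose of the surjection $a_1\otimes\dots\otimes a_k\otimes a\mapsto da_1\cdots da_k\,a$. We obtain
$$\operatorname{ch}\Omega^k=\operatorname{ch}A\cdot\operatorname{ch}(\Omega^k/\Omega^kA^+).$$
By the graded Nakayama lemma, $\Omega^k$ is a free right $A$-module. In the same way it is a free left module.

For a tangent space $T$, let $R\subset T\otimes T$ be the space of tensors whose product lies in $T$. Put $\Lambda_0=\mathbb C$, $\Lambda_1=T$ and
$$\Lambda_k=\bigcap_{i=1}^{k-1}T^{\otimes(i-1)}\otimes R\otimes T^{\otimes(k-i-1)}.$$
Recall that the normalized bar resolution $B\otimes(B^+)^{\otimes k}$ of $\mathbb C$ has differential
$$\mathsf b(b_0\otimes\dots\otimes b_k)=\sum_{i=0}^{k-1}(-1)^i\,b_0\otimes\dots\otimes b_ib_{i+1}\otimes\dots\otimes b_k.$$

**Proposition 3.2.**

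*(a) Each tangent space $T$ defines a $P^-$-covariant calculus $\Omega(T)$ whose dual complex is $(B\otimes\Lambda_\bullet,\mathsf b)$. It is the universal prolongation of its first order part. It is $U$-covariant if $T$ is $P^+$-stable.*

*(b) Every $P^-$-covariant calculus $\Omega$ is a quotient of a unique $\Omega(T)$ with the same one-forms, and $(\Omega^2)^*=B\otimes R'$ for some graded subspace $R'\subset R$. If $\Omega$ is $U$-covariant, then $T$ is $P^+$-stable.*

*Proof.* Realize the universal calculus $\Omega_u$ as usual: $\Omega_u^k\subset A^{\otimes(k+1)}$ is the joint kernel of the multiplications of adjacent factors. The product multiplies the two factors that meet, and $d$ is the alternating sum of insertions of $1$.

Define $\psi:B^{\otimes(k+1)}\to N^{\otimes(k+1)}$ recursively by
$$\psi(b)=bv,\qquad \psi(b_0,\dots,b_k)=b_0\big(\psi(b_1,\dots,b_k)\otimes v\big).$$
This map is bijective by Lemma 3.1. It is $B$-linear in $b_0$, and it is $L$-linear for the diagonal adjoint action.

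The counit and coproduct of $N$ are $U$-linear. Therefore, applying the counit in the $(i+1)$-th factor from the right multiplies $b_i$ by $b_{i+1}$ if $i<k$, and applies the counit to $b_k$ if $i=k$. Applying $\delta$ in that factor inserts $1$ after $b_i$. So $\psi$ identifies the dual of $\Omega_u$ with the normalized bar resolution, up to signs depending only on $k$.

(a) Put $Y_k=\psi(B\otimes\hat T^{\otimes k})$. This is a $P^-$-submodule. The transpose of the product $A^{\otimes(l+1)}\otimes A^{\otimes(k+1)}\to A^{\otimes(k+l+1)}$ sends $\psi(b_0,\dots,b_{k+l})$ to
$$b_{0(1)}\cdots b_{k(1)}\,\psi(1,b_{k+1},\dots,b_{k+l})\ \otimes\ \psi(b_{0(2)},\dots,b_{k(2)}).$$
By Lemma 2.2(b) it maps $Y_{k+l}$ into $Y_l\otimes Y_k$. Hence the annihilators $\mathcal I^k\subset\Omega_u^k$ of the $Y_k$ form a $P^-$-stable ideal $\mathcal I$, with $(\Omega_u^k/\mathcal I^k)^*=B\otimes T^{\otimes k}$. Set
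$$\Omega(T)=\Omega_u/(\mathcal I+d\mathcal I).$$

The dual of $\Omega(T)^k$ consists of the $x\in B\otimes T^{\otimes k}$ with $\mathsf bx\in B\otimes T^{\otimes(k-1)}$. Modulo this last space, the zeroth term of $\mathsf bx$ vanishes, and the other terms lie in the independent subspaces
$$B\otimes T^{\otimes(i-1)}\otimes(B^+/T)\otimes T^{\otimes(k-1-i)}.$$
So the dual is $B\otimes\Lambda_k$.

The bimodule $\Omega(T)^1=\Omega_u^1/\mathcal I^1$ is free on each side. Its $k$-th tensor power over $A$ therefore has character $\operatorname{ch}A\cdot(\operatorname{ch}T)^k$, which is also the character of $\Omega^k_u/\mathcal I^k$. Thus $\mathcal I$ is generated by $\mathcal I^1$, and $\Omega(T)$ is the universal prolongation.

If $T$ is $P^+$-stable, then $Y_1=B(\hat T\otimes v)$ is $U$-stable, because $U=BP^+$. So $\mathcal I^1$ and the differential ideal it generates are $U$-stable.

(b) Let $C\subset N\otimes N$ be the annihilator of $\ker(\Omega^1_u\to\Omega^1)$. It is a $P^-$-submodule and a subbicomodule, and it contains $v\otimes v$. By Lemma 3.1, $C=B(\hat T\otimes v)$, where $\hat T=\{x:x\otimes v\in C\}$.

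This space is $L$-stable, and it is $P^+$-stable if $C$ is $U$-stable. It satisfies Lemma 2.2(c) because $C$ is a left subcomodule. So $\Omega^1=\Omega(T)^1$, and $\Omega$ is a quotient of $\Omega(T)$.

Finally, apply Lemma 3.1 to the annihilator of $\ker(\Omega_u^2\to\Omega^2)$ in $N^{\otimes2}\otimes N$. It shows that $(\Omega^2)^*\subset B\otimes R$ has the form $B\otimes R'$. ∎

## 4. Construction of classical calculi

**Lemma 4.1.** *Let $T$ be a tangent space with a homogeneous basis $t_1,\dots,t_n$ whose degrees are the elements of $\Phi_\Sigma$, each occurring once. Suppose that*
$$t_it_j\in T+\sum_{k<i}t_kT\qquad\text{for all }i>j. \tag{S}$$
*Then $\Omega(T)$ is classical, and its cohomology is $\mathbb C$, concentrated in degree zero.*

*Proof.* By dimension, $T$ contains the level one part of $B$, so it generates $B$. By (S) and induction on length and lexicographic order, the nondecreasing monomials of length at most $m$ span $\hat T^m$. Comparing characters shows that the nondecreasing monomials form a basis of $B$. They therefore also form a basis of $G=\bigoplus_m\hat T^m/\hat T^{m-1}$.

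The space of quadratic relations of $G$ is $R$. By (S), the quadratic algebra defined by $R$ is spanned by the nondecreasing monomials, so it equals $G$. Thus $G$ is a quadratic PBW algebra. By Priddy's theorem [PP, Chapter 4, Theorem 3.1], its Koszul complex $G\otimes\Lambda_\bullet$ resolves $\mathbb C$. Taking Euler characteristics, graded by length and degree, gives
$$\sum_k\operatorname{ch}(\Lambda_k)\tau^k=\prod_{\beta\in\Phi_\Sigma}(1+\tau e^\beta).$$
So $\Omega(T)$ is classical.

Filter $B\otimes\Lambda_k$ by the subspaces $\hat T^{m-k}\otimes\Lambda_k$. The terms of $\mathsf b$ with $i\geq1$ lower $m$. The associated graded complex is therefore the Koszul complex, and $B\otimes\Lambda_\bullet$ resolves $\mathbb C$. ∎

**Lemma 4.2.** *If $\Sigma$ consists of one special node, there is exactly one $L$-submodule $T\subset B^+$ with the character of $\mathfrak u$. It is a $P^+$-stable tangent space and satisfies (S).*

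*Proof.* Write $B_k$ for the part of level $k$. If the node is cominuscule, then $T=B_1$. By the grading, $\hat T$ is a subcoalgebra. All root vectors in (F2) have level one, so the Levendorskii–Soibelman relations are quadratic and give (S).

Now take node $1$ of $C_n$. Then $V=B_1$ is the vector representation of $U_q(\mathfrak{sp}_{2n-2})$, and $\theta$ is the only root of level two. By (F2) and (F3),
$$B_2\cong S^2V\oplus\mathbb Cz,\qquad B_3\cong S^3V\oplus(V\otimes\mathbb Cz).$$
Here $|z|=\theta$, and $S^kV$ denotes the simple module with the character of the classical symmetric power. So $T=V\oplus\mathbb Cz$ is the only possibility. Again $\hat T$ is a subcoalgebra by the grading.

Both $zV$ and $Vz$ equal the second summand of $B_3$. Placing $z$ last in the basis therefore gives (S) for the products that begin with $z$.

Order a weight basis $x_1,\dots,x_{2n-2}$ of $V$ monotonically by height. The braiding $\check R$ of $V\otimes V$ is triangular, so for one of the two directions we have $\check R(x_i\otimes x_j)\in\sum_{k\le j}x_k\otimes V$. Multiplication $\mu:V\otimes V\to B_2/\mathbb Cz\cong S^2V$ is $L$-linear, and $S^2V$ occurs once in $V\otimes V$. Hence $\mu\check R=\kappa\mu$ with $\kappa\ne0$. This gives $x_ix_j\in\mathbb Cz+\sum_{k\le j}x_kV$, which completes (S). ∎

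**Proof of existence in Theorem B.** By hypothesis we can order $\Sigma=\{s_1,\dots,s_r\}$ so that $s_m$ is special in its connected component $J_m$ of
$$I_m=I\setminus\{s_1,\dots,s_{m-1}\}.$$
For $J\subset I$, let $U_J$ be generated by all $K_i^{\pm1}$ and the $E_j,F_j$ with $j\in J$.

Let $T_m\subset U^-$ be the space given by Lemma 4.2 for $(J_m,\{s_m\})$. It is killed by $\partial'_j$ for $j\ne s_m$. It is stable under $\operatorname{ad}U_{I_{m+1}}$, and $U_{I_{m+1}}\supset L$. Also $\hat T_m$ is stable under all $\partial_i$. Hence
$$T=T_1\oplus\dots\oplus T_r \tag{2}$$
is a tangent space.

The degrees of $T_m$ are the positive roots whose support contains $s_m$ and avoids $s_1,\dots,s_{m-1}$. So each element of $\Phi_\Sigma$ occurs once in $T$.

Concatenate the ordered bases of $T_1,\dots,T_r$. If $x\in T_k$ and $y\in T_m$ with $k>m$, then $\Delta x\in U_{I_{m+1}}\otimes\hat T_k$. Therefore
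$$xy=\operatorname{ad}(x_{(1)})(y)\,x_{(2)}\in T_m\hat T_k .$$
So (S) holds. Lemma 4.1 and Section 3 give the required calculus. ∎

## 5. Obstructions

Call a tangent space *flat* if $\operatorname{ch}T=\operatorname{ch}\mathfrak u$ and $\operatorname{ch}R\ge\operatorname{ch}\bigwedge^2\mathfrak u$ coefficientwise. By Proposition 3.2(b), the tangent space of a classical calculus is flat.

If $T$ is flat and $J$ is a subdiagram, then $T\cap U_J$ is flat for $(J,\Sigma\cap J)$. Indeed, restriction simply keeps the degrees supported on $J$. So the following proposition completes the proof of Theorem B.

**Proposition 5.1.** *If a flat tangent space exists, then $\Sigma$ contains a special node of $I$.*

For a nonzero homogeneous $x\in U^-$, put
$$m_i(x)=\max\{a:\partial_i^ax\ne0\},\qquad m_i'(x)=\max\{a:(\partial_i')^ax\ne0\}.$$
A *word* of $x$ is a sequence $i_1\dots i_h$ such that $\partial_{i_h}\cdots\partial_{i_1}x$ is a nonzero scalar. By (F1), words have the following properties:

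- $x$ has at least one word;
- $m_i(x)$ is the greatest number of letters $i$ with which a word of $x$ begins;
- $m'_i(x)>0$ exactly when some word of $x$ ends in $i$;
- exchanging two neighboring letters with orthogonal simple roots gives another word of $x$.

**Lemma 5.2.** *Let $x,y\in U^-$ be nonzero and homogeneous, with $xy=c\,yx$. Put $a=m_i(x)$, $b=m_i(y)$, $\bar x=\partial_i^ax$ and $\bar y=\partial_i^by$. Then*
$$\bar x\bar y=c\,q^{(\alpha_i,\;a|y|-b|x|)}\,\bar y\bar x. \tag{3}$$
*If $x=F_i$, then $m_i(y)+m_i'(y)=\langle|y|,\alpha_i^\vee\rangle$.*

*Proof.* The $q$-binomial theorem gives
$$\partial_i^{a+b}(xy)=\binom{a+b}{a}_{q_i^2}\,q^{b(\alpha_i,|x|-a\alpha_i)}\,\bar x\bar y,$$
and the Gaussian binomial coefficient is nonzero. Comparing with the same formula for $yx$ gives (3).

For $x=F_i$, formula (3) reads $c\,q^{(\alpha_i,|y|-m_i(y)\alpha_i)}=1$. The antiautomorphism of $U^-$ fixing all $F_j$ interchanges $\partial_i$ and $\partial_i'$. So also $c^{-1}q^{(\alpha_i,|y|-m'_i(y)\alpha_i)}=1$. Multiply the two equations and use that $q$ is not a root of unity. ∎

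From now on $T$ is flat, and $t_\beta$ denotes a basis vector of $T$ of degree $\beta$. Since $\hat T$ is stable under the $\partial_i$, every nonempty terminal segment of a word of $t_\beta$ is a word of some $t_\gamma$. In particular, *the simple roots in such a segment add up to a root, and the last letter lies in $\Sigma$.*

**Lemma 5.3.**

*(a) Let $\beta\ne\gamma$ lie in $\Phi_\Sigma$, with $(\beta,\gamma)>0$ and at least one of them long. Then $t_\beta t_\gamma=c\,t_\gamma t_\beta$ for some $c\neq0$.*

*(b) Let $\beta\in\Phi_\Sigma\setminus\{\alpha_i\}$, with $(\beta,\alpha_i)>0$ and at least one of $\beta,\alpha_i$ long. Then*
$$m_i(t_\beta)+m_i'(t_\beta)=\langle\beta,\alpha_i^\vee\rangle.$$

*(c) If $\alpha_s$ is long and $m'_s(t_\beta)>0$, then $\alpha_s$ has coefficient $1$ in $\beta$.*

*Proof.* (a) Say $\beta$ is long. Every root other than $\beta$ pairs with $\beta^\vee$ to at most $1$, whereas $\langle\beta+\gamma,\beta^\vee\rangle=3$. So $\beta+\gamma$ is not a root, and it has no other expression as a sum of two roots.

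By flatness, $R$ contains a nonzero combination of $t_\beta\otimes t_\gamma$ and $t_\gamma\otimes t_\beta$. Its product is zero, because $T$ has no component of degree $\beta+\gamma$. Both coefficients are nonzero, because $U^-$ is a domain.

(b) If $i\in\Sigma$, then $F_i$ and $t_\beta$ commute up to a scalar by (a). If $i\notin\Sigma$, then $\operatorname{ad}(F_i)t_\beta\in T$ has degree $\beta+\alpha_i$, which is not a root. It is therefore zero, and (1) gives the same conclusion. Apply Lemma 5.2.

(c) Otherwise a word of $t_\beta$ has a terminal segment of length at least two that begins and ends with $s$. This segment is a word of some $t_\gamma$, so $m_s(t_\gamma)+m_s'(t_\gamma)\ge2$. Both $\gamma$ and $\gamma-\alpha_s$ are positive roots and $\alpha_s$ is long, so $\langle\gamma,\alpha_s^\vee\rangle=1$. This contradicts (b). ∎

**Proof of Proposition 5.1.** Suppose that $\Sigma$ has no special node. By Lemma 5.3(c), no word of $t_\theta$ ends in a long node. This settles the simply laced types.

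In each remaining type we find a long root $\gamma$, a node $r$, and nonzero elements $x,y\in T$ with
$$|x|=\gamma,\qquad |y|=\gamma+\alpha_r,\qquad \partial_ry=x,\qquad\partial_rx=0,\qquad (|x|,|y|)>0.$$
Then $xy=c\,yx$ by Lemma 5.3(a), and (3) with $i=r$ gives
$$c=q^{(\alpha_r,\gamma)}. \tag{4}$$
A second computation of $c$ will contradict (4).

*Type $C_n$.* Write $\alpha_k=\epsilon_k-\epsilon_{k+1}$ for $k<n$ and $\alpha_n=2\epsilon_n$. By assumption $1,n\notin\Sigma$, so $2\epsilon_n\notin\Phi_\Sigma$.

If $2\epsilon_k\in\Phi_\Sigma$ and $m'_k(t_{2\epsilon_k})=0$, then $\partial_k^2t_{2\epsilon_k}\ne0$ by Lemma 5.3(b), and so $2\epsilon_{k+1}\in\Phi_\Sigma$. Starting from $\theta=2\epsilon_1$, we therefore reach a first $s<n$ with $m_s'(t_{2\epsilon_s})>0$. Then $s\in\Sigma$, so $s>1$. Put
$$r=s-1,\qquad y=\partial_rt_{2\epsilon_r},\qquad x=\partial_ry\ne0,\qquad\gamma=2\epsilon_s.$$

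Every word of $t_{2\epsilon_k}$ begins with $k$. Hence $\partial_rx=0$, and $m_s(x)=1$ by Lemma 5.3(b). Since $\partial_st_{2\epsilon_r}=0$, the Serre relation applied to $t_{2\epsilon_r}$ gives
$$(q+q^{-1})\,\partial_r\partial_sy=\partial_sx\ne0.$$
Also $m_s(y)=1$, because $|y|-2\alpha_s$ is not a root.

*Types $B_n$ ($n\ge3$), $F_4$ and $G_2$.* We claim that all words of $t_\theta$ end in the same node $s$, namely $n$, $4$ and $1$ respectively.

Only $F_4$ has a second short node. There, write $abcd$ for the root $a\alpha_1+b\alpha_2+c\alpha_3+d\alpha_4$. Every word of $t_\theta$ consists of the letters $1,2$ followed by a word of $t=t_{1242}$. Every word of $t$ begins with $3,3$ or with $3,4,3$. As $\partial_4t=0$, the Serre relation gives
$$(q+q^{-1})\partial_3\partial_4\partial_3t=\partial_4\partial_3^2t.$$
So $\partial_3^2t\ne0$ in either case. Since $\langle1242,\alpha_3^\vee\rangle=2$, Lemma 5.3(b) gives $m_3'(t)=0$. This proves the claim.

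Now let $t'$ be a nonzero iterated derivative of $t_\theta$ whose degree is a long root $\beta$. By the claim, $m_i'(t')=0$ for $i\ne s$. If $i\ne s$ and $k=\langle\beta,\alpha_i^\vee\rangle>0$, then Lemma 5.3(b) gives $\partial_i^kt'\ne0$. So the derivatives along the following chains are all nonzero:
$$\begin{aligned}
B_n:&\quad \epsilon_1+\epsilon_2\to\dots\to\epsilon_1+\epsilon_n\to\epsilon_2+\epsilon_n\to\dots\to\epsilon_{n-1}+\epsilon_n,\\
F_4:&\quad 2342\to1342\to1242\to1222\to1122\to0122,\\
G_2:&\quad 3\alpha_1+2\alpha_2\to3\alpha_1+\alpha_2 .
\end{aligned}$$
Let $y$ and $x$ be the last two derivatives in the chain. In type $B_n$, rename the last three nodes $1,2,3$.

The words of $x$ and $y$ end in $s$, and their terminal segments add up to roots. This leaves only the following words.

| type | $r$ | word of $x$ | words of $y$ |
|---|---|---|---|
| $B_n$ | 1 | 323 | 1323, 3123 |
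| $F_4$ | 1 | 43234 | 143234, 413234, 431234 |
| $G_2$ | 2 | 1121 | 21121 |

All the listed words of $y$ do occur. The first occurs because $\partial_ry=x$, and the others are obtained by exchanging orthogonal letters.

*The second computation.* Apply (3) successively at the nodes listed in the next table. At the end, either the two elements are proportional (type $C_n$) or one of them is a scalar. So they commute, and this determines $c$.

| type | nodes $i$ | pairs $(a,b)$ | exponents in (3) | resulting $c$ | $c$ by (4) |
|---|---|---|---|---|---|
| $C_n$ | $s,r$ | (1,1), (0,1) | $-1,1$ | $1$ | $q^{-2}$ |
| $B_n$ | 3, 2, 3 | (1,1), (1,0), (1,0) | $0,0,0$ | $1$ | $q^{-2}$ |
| $F_4$ | 4, 3, 2, 3, 4 | (1,1), (1,1), (1,0), (1,0), (1,0) | $0,0,0,-1,1$ | $1$ | $q^{-2}$ |
| $G_2$ | 1, 2, 1 | (2,0), (1,1), (1,2) | $0,0,-1$ | $q$ | $q^{-3}$ |

In each row the last two columns disagree, because $q$ is not a root of unity. ∎

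## 6. The $U$-covariant classification

By Lemma 2.2 and Proposition 3.2, a classical $U$-covariant calculus has a flat tangent space $T$ for which $\hat T$ is a subcoalgebra. We now classify such $T$.

The dual $Q=\hat T^*$ is a quotient $L$-module algebra of $A$. It is generated by the images $Q_j$ of the $A_{[j]}$. By (F3), its component of a given nonzero multidegree is simple if that multidegree belongs to a root, and is zero otherwise. In particular, a nonzero product of multidegree components is a whole component.

Since $Q$ is nonzero in the multidegree of $\theta$, there is a sequence in $\Sigma$ with
$$Q_{j_1}\cdots Q_{j_m}\ne0, \tag{5}$$
in which each node of $\Sigma$ occurs as often as it does in $\theta$.

### 6.1. Necessity of (i) or (ii)

Each initial product $Q_{j_1}\cdots Q_{j_k}$ is nonzero. By Lemma 2.1, some $t_\beta$ of that multidegree has $m'_{j_k}(t_\beta)>0$. By Lemma 5.3(c), no long node is repeated in (5). Hence *every long node of $\Sigma$ is cominuscule*.

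Types $F_4$ and $G_2$ are excluded by Proposition 5.1.

In type $C_n$ with $|\Sigma|=1$, that proposition gives (i) or (ii). Suppose $|\Sigma|\ge2$. After restricting to the subdiagram $\{\min\Sigma,\dots,n\}$, we may assume $1\in\Sigma$. The only root in which $\alpha_1$ has coefficient $2$ is $\theta$. So $j_1=j_m=1$, $m\geq3$ and $Q_1Q_1=0$. Put $X=Q_{j_2}\cdots Q_{j_{m-1}}$. The products $Q_1X$ and $XQ_1$ are nonzero, so they are equal. Then $Q_1XQ_1=XQ_1Q_1=0$, contradicting (5).

In type $B_n$ with $n\ge3$, we have $\Sigma\subset\{1,n\}$. If $n\in\Sigma$, then Proposition 5.1 for the subdiagram $B_3$ gives $n-2\in\Sigma$, so $n=3$.

Apart from (i) and (ii), only two cases are left:
$$(B_3,\{1,3\})\qquad\text{and}\qquad(D_n,\{1,n-1,n\}).$$
In both, $m=3$ and node $1$ occurs once in (5). For $j\in\Sigma\setminus\{1\}$, only one root has the multidegree of $\alpha_1+\alpha_j$. So one of $Q_{j_1}Q_{j_2}$ and $Q_{j_2}Q_{j_3}$ is one dimensional. Assume it is the first; the other case is symmetric.

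In a module algebra, the annihilator of a submodule is a submodule. By simplicity and (5), we get $Q_{j_1}y\ne0$ for every nonzero $y\in Q_{j_2}$. Hence $Q_{j_1}y=Q_{j_1}Q_{j_2}$. In the same way, $Q_{j_1}Q_{j_2}z\ne0$ for every nonzero $z\in Q_{j_3}$. Thus $yz\neq0$ for all such $y$ and $z$.

Taking $y,z$ of degrees $\alpha_{j_2},\alpha_{j_3}$ shows that $\alpha_{j_2}+\alpha_{j_3}$ is a root. This is impossible, because no two nodes of $\Sigma$ are adjacent.

### 6.2. Existence

Lemmas 4.1 and 4.2 cover the case $|\Sigma|=1$. In case (i), list $\Sigma=\{s_1,\dots,s_r\}$ along the path, in either direction. A cominuscule node stays cominuscule in every connected subdiagram containing it. So (2) defines a tangent space $T$ satisfying (S). We must show that $\hat T$ is a subcoalgebra.

Call a sequence *descending* if it has the form $(s_k,s_{k-1},\dots,s_m)$. Let $\mathfrak a$ be the span of the products $A_{[j_1]}\cdots A_{[j_l]}$ over all nonempty sequences that are not descending. This is an ideal of $A$. We claim that
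$$\hat T=\mathfrak a^\perp. \tag{6}$$

Supports of roots are connected. So the multidegrees occurring in $T_m$ are those of the descending sequences that end in $s_m$. Suppose $t\in T_m$ pairs nontrivially with $A_{[j_1]}\cdots A_{[j_l]}$. Since $\delta\hat T_m\subset N\otimes\hat T_m$, every nonempty terminal segment of $(j_1,\dots,j_l)$ has one of these multidegrees. So the sequence is descending. Thus $\hat T\subset\mathfrak a^\perp$.

Conversely, let $b\in\mathfrak a^\perp\cap B^+$ be nonzero and homogeneous. It pairs nontrivially with the product for exactly one sequence $(s_k,\dots,s_m)$, since a descending sequence is determined by its multidegree. By Lemma 2.1, $\partial_j'b=0$ for all $j\ne s_m$. Also $|b|$ is supported on $I_m$ and contains $\alpha_{s_m}$ once. So $b$ lies in the level one part of the quantum nilradical for $(J_m,\{s_m\})$, which is $T_m$.

This proves (6). Hence $\Omega(T)$ is $U$-covariant. For $r\ge2$ the two directions give different calculi, because $Q_{s_2}Q_{s_1}\ne0$ while $Q_{s_1}Q_{s_2}=0$.

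### 6.3. Uniqueness

For $|\Sigma|=1$, the tangent space is unique by Lemma 4.2. Now let $r\ge2$, so that $\mathfrak g$ is simply laced. Let $T$ be flat, with $\hat T$ a subcoalgebra.

By multidegree, $Q_{s_a}Q_{s_b}=0$ unless $|a-b|=1$. The sequence (5) contains each node of $\Sigma$ once. So, for a suitable direction of the path, it is $(s_r,\dots,s_1)$. In particular, $Q_jQ_i\neq0$ whenever $i=s_a$ and $j=s_{a+1}$.

Suppose that also $Q_iQ_j\ne0$. Let $\gamma$ be the sum of the simple roots on the path from $i$ to $j$. Both products are the whole component of $Q$ with the multidegree of $\gamma$. Lemma 2.1 therefore gives $m_i'(t_\gamma)>0$ and $m'_j(t_\gamma)>0$. Then $m_i(t_\gamma)=m_j(t_\gamma)=0$ by Lemma 5.3(b). But every word of $t_\gamma$ begins with $i$ or $j$, a contradiction.

So $\mathfrak a$ maps to zero in $Q$. Thus $\hat T\subset\mathfrak a^\perp$, and equality holds by dimension.

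A classical calculus with tangent space $T$ is a quotient of the classical calculus $\Omega(T)$, so it equals $\Omega(T)$. This proves all of Theorem A except property 3.

## 7. Comparison with the BGG resolution

Let $M(\lambda)$ and $N(\lambda)$ be the Verma module and the $P^+$-generalized Verma module of highest weight $\lambda$. Let $W$ be the Weyl group, with length function $\ell$ and dot action $w\cdot0=w\rho-\rho$. Let $W^\Sigma$ be the set of $w$ for which $w\cdot0$ is dominant for the Levi subalgebra. By [HK2], the parabolic BGG complex
$$D_k=\bigoplus_{w\in W^\Sigma,\ \ell(w)=k}N(w\cdot0)$$
is a resolution of $\mathbb C$.

Let $\Omega$ be a classical $U$-covariant calculus, and put $C_k=(\Omega^k)^*$. By Section 6, $C_\bullet$ is a resolution of $\mathbb C$ by finitely generated free $B$-modules. Its terms are locally $L$-finite and lie in the integral category $\mathcal O$ of $U$.

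By the quantum Harish-Chandra theorem [J, Chapter 6 and 8.30], this category decomposes according to dot orbits. Let $C^0_\bullet$ be the summand of $C_\bullet$ in the part $\mathcal O_0$ belonging to $W\cdot0$. The complementary summand is acyclic. We show that $C^0_\bullet\cong D_\bullet$.

**Characters.** We have $\operatorname{ch}C_k=\sum_\lambda\operatorname{ch}N(\lambda)$, where $\lambda$ runs over the Levi highest weights of $\bigwedge^k\mathfrak u$. By Kostant's theorem [K], those lying in $W\cdot0$ are exactly the $w\cdot0$ with $w\in W^\Sigma$ and $\ell(w)=k$, each occurring once. So $C_k^0$ and $D_k$ have the same character, and hence the same composition factors.

**Projectives.** For a simple reflection $\sigma$, let $\Theta_\sigma$ be the wall-crossing functor on $\mathcal O_0$. It is built from tensor products with finite dimensional modules and projections to the above summands. It is exact and self-adjoint.

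The module $\Theta_\sigma M(y\cdot0)$ has a Verma flag with factors $M(y\cdot0)$ and $M(y\sigma\cdot0)$. The classical proof [Hu, Chapter 7] applies, since it uses only the tensor identity, the decomposition by dot orbits, and the characters of finite dimensional modules.

On $\mathcal O_0$, the functor $\operatorname{Hom}(M(0),-)$ takes the zero weight space, so $M(0)$ is projective. For a reduced expression $w=\sigma_1\cdots\sigma_k$, the module
$$X_w=\Theta_{\sigma_k}\cdots\Theta_{\sigma_1}M(0)$$
is therefore projective. Its Verma flag contains $M(w\cdot0)$ once. All other factors are of the form $M(y\cdot0)$ with $y<w$, and then $y\cdot0>w\cdot0$. So there is a surjection $X_w\to M(w\cdot0)$ whose kernel is filtered by modules $M(y\cdot0)$ with $\ell(y)<k$.

**A chain map.** By adjunction, $\operatorname{Hom}(X_y,M(x\cdot0))=0$ when $\ell(x)>\ell(y)$. Indeed, $\ell(y)$ wall crossings applied to $M(x\cdot 0)$ cannot produce the factor $M(0)$.

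The functor $\operatorname{Hom}(X_y,-)$ is exact. So for $k>\ell(y)$ it vanishes on all composition factors of $D_k$, and hence on $C^0_k$. It follows that
$$\operatorname{Hom}(M(y\cdot0),C_k^0)=0\qquad\text{for }\ell(y)<k.$$

Let $w\in W^\Sigma$ have length $k$. Then every map $X_w\to C_k^0$ factors through $M(w\cdot0)$. By local $L$-finiteness it factors further through $N(w\cdot0)$. Since $X_w$ is projective, every map $N(w\cdot0)\to\mathsf b(C_k^0)$ therefore lifts to $C_k^0$.

By induction on $k$, the identity of $D_0=N=C_0^0$ extends to a $U$-linear chain map $f:D_\bullet\to C^0_\bullet$.

**The map is an isomorphism.** The complex $\mathbb C\otimes_BD_\bullet$ has $L$-linear differential, and its simple summands are pairwise nonisomorphic. So its differential is zero, and $D_\bullet$ is a minimal graded free $B$-resolution of $\mathbb C$.

Choose a graded $B$-linear comparison map $g:C_\bullet\to D_\bullet$. By minimality, $gf$ is an automorphism, so $f$ is injective. Since the characters agree, $f$ is an isomorphism onto $C^0_\bullet$.

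If $\mathfrak u$ is abelian, then $\bigwedge^k\mathfrak u=H_k(\mathfrak u)$, and Kostant's theorem gives $C_\bullet=C_\bullet^0$. Otherwise $C_1$ has rank $\dim\mathfrak u$ over $B$, while $D_1$ has the smaller rank $\dim\mathfrak u/[\mathfrak u,\mathfrak u]$. This completes the proof of Theorem A. ∎

## References

- [ABS] H. Azad, M. Barry, G. Seitz, *On the structure of parabolic subgroups*, Comm. Algebra 18 (1990).
- [Be] J. Benner, *Codifferential calculi on quantum homogeneous spaces*, arXiv:2606.09687.
- [CHP] A. Carotenuto, C. Hohlweg, P. Papi, *Convex orders in root systems and quantum tangent spaces*, arXiv:2610.35091.
- [DP] C. De Concini, C. Procesi, *Quantum groups*, in Lecture Notes in Math. 1565, Springer, 1993.
- [HK1] I. Heckenberger, S. Kolb, *De Rham complex for quantized irreducible flag manifolds*, arXiv:math/0307402.
- [HK2] I. Heckenberger, S. Kolb, *On the Bernstein–Gelfand–Gelfand resolution for Kac–Moody algebras and quantized enveloping algebras*, arXiv:math/0605460.
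- [HK3] I. Heckenberger, S. Kolb, *Differential forms via the Bernstein–Gelfand–Gelfand resolution for quantized irreducible flag manifolds*, arXiv:math/0611507.
- [Hu] J. E. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, AMS, 2008.
- [J] J. C. Jantzen, *Lectures on Quantum Groups*, AMS, 1996.
- [K] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).
- [Le] B. Leclerc, *Dual canonical bases, quantum shuffles and $q$-characters*, Math. Z. 246 (2004).
- [Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [M] M. Matassa, *Equivariant quantizations of the positive nilradical and covariant differential calculi*, arXiv:2404.18544.
- [OS] R. Ó Buachalla, P. Somberg, *Lusztig's positive root vectors and a Dolbeault complex for the A-series full quantum flag manifolds*, arXiv:2312.13493.
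- [PP] A. Polishchuk, L. Positselski, *Quadratic Algebras*, AMS, 2005.
- [Ra] D. Radford, *The structure of Hopf algebras with a projection*, J. Algebra 92 (1985).
- [RC] A. Rocha-Caridi, *Splitting criteria for $\mathfrak g$-modules induced from a parabolic and the Bernstein–Gelfand–Gelfand resolution of a finite dimensional, irreducible $\mathfrak g$-module*, Trans. Amer. Math. Soc. 262 (1980).
- [SSV] S. Sinel'shchikov, A. Stolin, L. Vaksman, *Differential calculi on some quantum prehomogeneous vector spaces*, arXiv:math/0606499.
- [T] T. Tanisaki, *Differential calculus on quantized irreducible flag manifolds*, arXiv:2609.13687.
- [W] S. L. Woronowicz, *Differential calculus on compact matrix pseudogroups (quantum groups)*, Comm. Math. Phys. 122 (1989).
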